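# A short proof that Kazhdan–Lusztig polynomials of sparse paving matroids are real-rooted

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. B. Zhang proved that every nonconstant Kazhdan–Lusztig polynomial of a sparse paving matroid has only simple negative zeros. We give a short proof that uses no interlacing theory and no computer. After its coefficients are rescaled and some negative powers are added, the polynomial alternates in sign at the extremal points of a Chebyshev polynomial. Rolle's theorem then undoes both changes. In degree at most four we check Kurtz's criterion by hand.

## 1. Introduction

Elias, Proudfoot and Wakefield [EPW] attached to each loopless matroid $M$ of rank $d\ge1$ its Kazhdan–Lusztig polynomial $P_M(x)$. It has constant term $1$ and degree less than $d/2$. If $M$ has a loop, one sets $P_M=0$. A matroid of rank $d$ is *sparse paving* if every $d$-subset is a basis or a circuit-hyperplane.

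Gedeon, Proudfoot and Young [GPY] conjectured that $P_M$ has only negative zeros, and proved this for uniform matroids of corank one. Gao, Lu, Xie, Yang and Zhang [GLXYZ] treated uniform matroids of corank at most $15$ using computer algebra. Ferroni and Vecchi [FV] checked by computer all sparse paving matroids with at most $30$ elements. Cheng and Liu [CL] disproved the conjecture in general. For sparse paving matroids, Xie and Z.-R. Zhang [XZ] proved unimodality, and P. B. Zhang [Z, Theorem 1.1] proved the following.

**Theorem 1.** *Every nonconstant Kazhdan–Lusztig polynomial of a sparse paving matroid has only simple negative zeros.*

To our knowledge, the proof in [Z] is the only one known, even for uniform matroids. It evaluates $P_M$ at the zeros of the polynomial of a uniform matroid of corank two. For $d\ge17$ it uses preservers of strict interlacing, partial fractions with irrational poles, two residue comparisons, a lower bound for an integral kernel, and a backward recurrence from infinite corank. For $5\le d\le16$ it uses computer-generated certificates.

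**What is new.** We give a simpler proof of Theorem 1, for all ranks and coranks and including simplicity of the zeros. No result of [Z] is used. The interlacing statement [Z, Theorem 1.2], through which the earlier proof passes, is neither needed nor reproved. Our argument has three steps.

1. The $k$th coefficient of $P_M$ is a quotient of factorials times a rational function $\Phi(k)$. A one-line recurrence shows that $\Phi$ is a linear function plus the Mellin transform of a density of small mass (Section 3).
2. We apply $\Phi$ to a Chebyshev polynomial that has been modified outside its interval of oscillation. The result is a *Laurent* polynomial, which alternates in sign by the triangle inequality (Section 4).
3. Rolle's theorem removes the negative powers and restores the factorials (Section 5).

The main new idea is to allow negative powers in the second step. The three steps cover all $d\ge11$. For $d\le10$ the degree is at most four, and a direct estimate suffices (Section 6).

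**Ideas taken from elsewhere.** Factorial multipliers are applied to a Chebyshev polynomial in [GPY, GLXYZ]. Rational multipliers, the signs of their residues at negative integers, and the boundedness of Chebyshev polynomials all play a role in [Z]. Our recurrence in the corank is a rescaled form of one in [XZ, Z]. Removing powers one at a time follows Laguerre's proof of Descartes' rule of signs.

## 2. Preliminaries

Let $M$ be a loopless sparse paving matroid of rank $d$ on $N=m+d$ elements, with $\lambda$ circuit-hyperplanes. Write $P_M(x)=\sum_kF_kx^k$, and let $P_{m,d}$ be the polynomial of the uniform matroid of rank $d$ and corank $m$. Put
$$c=\frac{d-1}2,\qquad n=\lfloor c\rfloor,\qquad D=d-3,\qquad X=\binom N{d-1},\qquad \vartheta=y\frac{\mathrm d}{\mathrm dy}.$$

We use three published facts about matroids. First, by [LNR] (see also [FV, Corollary 3.8 and Theorem 5.2]),
$$P_M=P_{m,d}-\lambda\,(P_{1,d}-P_{1,d-1}),\qquad\text{and}\qquad F_k\ge0\ \text{ for all }k.\tag{1}$$
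Second, by [GLXYZ],
$$[x^k]P_{m,d}=\frac1{d-k}\binom Nk\sum_{h=0}^{m-1}\binom{d-k+h}{h+k+1}\binom{k-1+h}h\qquad(1\le k\le n).\tag{2}$$
Third, no $(d-1)$-set lies in two circuit-hyperplanes and no $(d+1)$-set contains two. Hence [FV, Lemma 5.4]
$$\lambda\le\frac1{\max(m,d)+1}\binom Nd=\frac Xd\,\min\Bigl(1,\frac{m+1}{d+1}\Bigr).\tag{3}$$

We also use two classical facts about polynomials. *Kurtz's criterion* [Ku], which goes back to Hutchinson [Hu], concerns a polynomial $\sum_{k=0}^na_kx^k$ with positive coefficients. It says that the zeros are simple and negative if $a_k^2>4a_{k-1}a_{k+1}$ for $0<k<n$. The other fact goes back to Laguerre.

**Lemma 2.** *Let $p=\sum_{k=0}^np_ky^k\neq0$ have $n$ distinct positive zeros, and let $q>n$ and $l\ge1$ be integers. Then $\sum_k\gamma_kp_ky^k$ has $n$ distinct positive zeros for each of the sequences $\gamma_k=q-k$, $\gamma_k=1/(q-k)!$ and $\gamma_k=1/(k+l)!$.*

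*Proof.* For the first sequence, apply Rolle's theorem to $y^{-q}p$, which also vanishes at $+\infty$.

For the second, write $p=p_0\prod_i(1-a_iy)$ with $a_i>0$. Then
$$\sum_kp_k\frac{q!}{(q-k)!}\,y^{q-k}=p_0\prod_{i=1}^n\Bigl(1-a_i\frac{\mathrm d}{\mathrm dy}\Bigr)y^q.$$
If a polynomial $f$ vanishes at $0$ and at $j$ positive points, Rolle's theorem for $e^{-y/a_i}f$ on $[0,\infty]$ gives $j+1$ distinct positive zeros of $f-a_if'$. So the displayed polynomial has $n$ distinct positive zeros. Now replace $y$ by $1/y$.

The third case is the second, with $q=n+l$, applied to $y^np(1/y)$. ∎

If $d\le4$ or $m=0$, then $\deg P_M\le1$ and Theorem 1 follows from $F_k\ge0$. If $d\ge5$ and $m=1$, then $\lambda\le1$, so $P_M=P_{1,e}$ with $e\in\{d-1,d\}$. By (2),
$$[x^k]P_{1,e}=\frac{(e+1)!}{(k+1)!\,(e+1-k)!}\binom{e-1-k}k.\tag{4}$$
At $y=1/(4\cos^2\theta)$ with $0<\theta<\pi/2$, the polynomial $\sum_k\binom{e-1-k}k(-y)^k$ equals $y^{(e-1)/2}\sin(e\theta)/\sin\theta$. So it has $\lfloor(e-1)/2\rfloor$ distinct positive zeros, and Lemma 2 proves Theorem 1 for $m=1$.

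**From now on, $d\ge5$ and $m\ge2$.**

## 3. The coefficients

We regard $k$ as a variable and abbreviate
$$A=m+k,\qquad B=d-k.$$
Define a rational function $S=S_m$ of $k$ by
$$1+S(k)=A(A-1)(B+1)\sum_{h=0}^{m-1}\frac{w_h}{(k+h)(k+h+1)},\qquad w_h=\frac{(m-1)!}{h!\,(B+h+1)\cdots(B+m)}.\tag{5}$$
Expanding the binomial coefficients in (2) gives $[x^k]P_{m,d}=g_k\,(1+S(k))$, where
$$g_k=\frac{N!}{(m-1)!\,k!\,(k-1)!\,(d-2k-1)!\,A(A-1)B(B+1)}.$$
From (4) and the identity $(d+1)(B-1)-(d-2k-1)(B+1)=2kB$ we get
$$[x^k](P_{1,d}-P_{1,d-1})=\frac{2\,d!}{(k-1)!\,(k+1)!\,(d-2k-1)!\,(B-1)(B+1)}.$$
Therefore, for $1\le k\le n$,
$$F_k=g_k\Phi(k),\qquad\text{where}\quad\Phi=1+S-\mu K,\quad K(k)=\frac{A(A-1)B}{(k+1)(B-1)},\tag{6}$$
and, by (3),
$$0\le\mu=\frac{2\lambda}{m\binom Nd}\le\frac2{m(\max(m,d)+1)}.\tag{7}$$

Call a function $f$ *Mellin-positive* if $f(k)=\int_0^\infty\xi^{k-1}\omega(\xi)\,\mathrm d\xi$ for $0<k<d-1$, with a density $\omega\ge0$. For $h\ge0$, the function $1/(k+h)$ is Mellin-positive, with density $\xi^h$ on $(0,1)$. For $q\ge d-1$, so is $1/(q-k)$, with density $\xi^{-q}$ on $(1,\infty)$. Sums of Mellin-positive functions are Mellin-positive. So are products, by multiplicative convolution of the densities.

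**Lemma 3.**

(a) *$S$ is Mellin-positive and vanishes at infinity.*

(b) *The poles of $S$ are simple and lie in $\{0,-1,\dots,2-m\}\cup\{d+2,\dots,N\}$. The residues at $0,-1,\dots,2-m$ are positive, and the residue at $0$ is $(m-1)(d+1)/\binom Nd$.*

(c) *For real $k$ with $1\le k\le c$,*
$$\frac{2(m-1)}{(B-1)(A-2)+3k}\le S(k)\le\frac{2(m-1)}{(B-1)(A-2)+3(k-1)},$$
*with equality on the left when $k=c$.*

*Proof.* (a) Splitting off the last term of (5) gives
$$1+S_m=\frac{B+1}{B+m}+\frac{m-1}{B+m}\cdot\frac A{A-2}\,(1+S_{m-1}).$$
Equivalently,
$$S_m=\frac{m-1}{N-k}\Bigl(S_{m-1}+\frac{2+2S_{m-1}}{k+m-2}\Bigr),\qquad S_1=0.\tag{8}$$
Part (a) follows by induction on $m$.

(b) The poles can be read off from (5). For $0\le h\le m-2$, the residue at $k=-h$ is the value there of $A(A-1)(B+1)(w_h-w_{h-1})$, where $w_{-1}=0$. This is positive because $w_{h-1}/w_h=h/(B+h)<1$. For $h=0$ it has the stated value.

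(c) Fix $j\in\{k-1,k\}$ and put $L_m=(B-1)(m+k-2)+3j$. We compare $S_m$ with $2(m-1)/L_m$ by induction. The case $m=2$ is clear from $S_2=2/(k(B+2))$.

For $m\ge3$, the right side of (8) increases with $S_{m-1}$. Substituting $2(m-2)/L_{m-1}$ for $S_{m-1}$ turns it into
$$\frac{2(m-1)}{L_m}\Bigl(1+\frac{\varepsilon}{(B+m)(A-2)L_{m-1}}\Bigr),$$
where $\varepsilon=L_m\bigl(L_{m-1}+A(m-2)\bigr)-(B+m)(A-2)L_{m-1}$. We have
$$L_{m-1}+A(m-2)=(B+m)(A-3)+3(j-k+1),\qquad(A-3)L_m-(A-2)L_{m-1}=-3j.$$
Hence $\varepsilon=3(j-k+1)L_m-3j(B+m)$. For $j=k-1$ this is at most $0$. For $j=k$ it equals $6(m-2)(c-k)$, which is nonnegative and vanishes at $k=c$. ∎

Since $F_k\ge0$ and $A-2\ge m-1$, part (c) gives
$$0\le\Phi(k)\le1+\frac2{B-1}\qquad(k=1,\dots,n).\tag{9}$$

The main argument needs two elementary estimates.

**Lemma 4.** *If $d\ge11$, or if $m=2$ and $d\ge7$, then $S(c)+\mu K(c)<1$.*

*Proof.* At $k=c$ we have $B=c+1$. By Lemma 3(c) and (7), it suffices to show that
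$$\varphi(m):=\frac{m-1}{m+c+1}+\frac{(m+c)(m+c-1)}{m(\max(m,d)+1)}<\frac c2.$$
For $c\ge3$ we have $\varphi(2)=\frac1{c+3}+\frac{c+2}4<\frac c2$. Now let $c\ge5$. Then
$$\frac2c\,\varphi(d)=\frac4{3c+2}+\frac{3(3c+1)}{(2c+1)(c+1)}\le\frac4{17}+\frac8{11}<1.$$
For $m\ge d$,
$$\varphi(m)=1-\frac{c+2}{m+c+1}+\Bigl(1+\frac{c-1}m\Bigr)\Bigl(1+\frac{c-1}{m+1}\Bigr),$$
whose derivative in $m$ is at most $(4-c)/(m+1)^2<0$. So $\varphi(m)\le\varphi(d)$.

For $2\le m\le d$, the first term of $\varphi$ is increasing and less than $2/3$, and the second is convex in $m$. So $\varphi(m)\le\max\bigl(\varphi(d),\frac23+\frac{c+2}4\bigr)<\frac c2$. ∎

**Lemma 5.** *Let $m\ge3$. Then $F_1^2>\frac94D^2X$ if $d\ge7$, and $F_1^2>6D^2X$ if $d\ge11$.*

*Proof.* Formulas (1) and (2) give
$$F_1=X-N-(d-1)\lambda.\tag{10}$$
By (3), $F_1\ge X\ell$, where
$$\ell=1-\frac{d-1}d\min\Bigl(1,\frac{m+1}{d+1}\Bigr)-\frac{(d-1)!}{(m+2)\cdots(m+d-1)},\qquad X=\frac{(m+2)\cdots(m+d)}{(d-1)!}.$$
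We show that $\ell>0$ and bound $X\ell^2/D^2$ from below.

At $m=3$ we have $\ell=1-\frac{4(d-1)}{d(d+1)}-\frac{24}{d(d+1)(d+2)}\ge1-\frac4d$, so
$$\frac{X\ell^2}{D^2}\ge\frac{(d+1)(d+2)(d+3)}{24d}\Bigl(\frac{d-4}{d-3}\Bigr)^2.$$
The right side increases with $d$. It equals $135/56>9/4$ at $d=7$ and $4459/704>6$ at $d=11$.

At $m=d$ we have $X=\binom{2d}{d-1}$ and $\ell=1/d-2d/X$. The quotient $X/(dD)^2$ equals $3003/784>3$ at $d=7$ and $11440/1600>7$ at $d=8$. It increases with $d$, since at each step its numerator more than triples and its denominator does not. So $\ell>0$, and $X\ell^2/D^2>X/(dD)^2-1/4$ gives both bounds.

On $3\le m\le d$, the function $\ell$ is concave and $X$ is log-concave. So $\ell>0$ there, and $X\ell^2$ is log-concave and takes its minimum at an endpoint. For $m\ge d$, both $X$ and $\ell$ increase. ∎

## 4. Comparison with a Chebyshev polynomial

Put $y=s(1-s)$. Waring's formula for power sums gives
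$$T(y):=-y\bigl(s^D+(1-s)^D\bigr)=\sum_{k=1}^nt_k(-y)^k,\qquad t_k=\frac{D\,(d-k-3)!}{(k-1)!\,(d-2k-1)!}\le\frac{D^{k-1}}{(k-1)!}.$$
For $y\ge1/4$, write $y=1/(4\cos^2\theta)$ with $0\le\theta<\pi/2$. Then $s$ and $1-s$ are $\sqrt y\,e^{\pm i\theta}$, so
$$T(y)=-2y^c\cos D\theta.\tag{11}$$

The bound $|T|\le2y^c$ fails for $y<1/4$, so we correct $T$ there. For $0<y<1/4$, take $0<s<1/2$ and put
$$E(y)=y\bigl((1-s)^D-s^D\bigr)>0.$$
For $y\ge1/4$, put $E(y)=0$. On $(0,1/4)$ we have $T+E=-2ys^D$ and $s\le\sqrt y$. Thus
$$|T(y)+E(y)|\le2y^c\qquad\text{for all }y>0.\tag{12}$$
For $h\ge0$, let $\beta_h=\int_0^{1/4}E(y)\,y^{h-1}\,\mathrm dy>0$. In particular,
$$\beta_0=\int_0^{1/2}\bigl((1-s)^D-s^D\bigr)(1-2s)\,\mathrm ds=\int_0^1s^D(2s-1)\,\mathrm ds=\frac D{(d-1)(d-2)}.$$

Let $r_h$ be the residue of $\Phi$ at $k=-h$. Define the Laurent polynomial
$$u(y)=\sum_ku_ky^k:=\sum_{k=1}^nt_k\Phi(k)(-y)^k+\sum_{h=0}^{m-2}r_h\beta_h\,y^{-h}.$$
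The only possible poles of $K$ are $-1$ and $d-1$. So Lemma 3(b) gives
$$u_k\ge0\ \text{ for }k\le-2,\qquad u_0=\frac{(m-1)(d+1)D}{\binom Nd(d-1)(d-2)}>0.\tag{13}$$
The coefficient $u_{-1}$ may have either sign.

We recover $P_M$ from $u$ by
$$P_M(-y)=\sum_{k=0}^n\gamma_ku_ky^k,\qquad\gamma_k=\frac{N!}{(m-1)!\,D}\cdot\frac{(d-1-k)(d-2-k)}{(k+m)!\,(d+1-k)!}\prod_{j=1}^{m-2}(k+j).\tag{14}$$
Indeed, $\gamma_kt_k=g_k$ for $1\le k\le n$, and $\gamma_0u_0=1$.

**Proposition 6.** *If $S(c)+\mu K(c)<1$, there are points $\frac14=y_1<\dots<y_n$ with $(-1)^iu(y_i)>0$.*

*Proof.* By partial fractions, $K(k)=k+\alpha+K_0(k)$, where $\alpha$ is a constant and
$$K_0(k)=\frac{(m-1)(m-2)(d+1)}{d\,(k+1)}+\frac{(N-1)(N-2)}{d\,(d-1-k)}.$$
Both $S$ and $K_0$ are Mellin-positive. Hence, for $0<k<d-1$,
$$\Phi(k)=1-\mu(k+\alpha)+\int_0^\infty\xi^{k-1}\omega(\xi)\,\mathrm d\xi,$$
where the signed density $\omega$ satisfies
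$$\int_0^\infty\xi^{c-1}|\omega(\xi)|\,\mathrm d\xi\le S(c)+\mu K_0(c).\tag{15}$$
By Lemma 3, the function $S-\mu K_0$ equals $\sum_hr_h/(k+h)$ plus a linear combination of terms $1/(q-k)$ with $q\ge d-1$. By uniqueness of Mellin transforms, $\omega(\xi)=\sum_hr_h\xi^h$ on $(0,1)$.

Let $y\ge1/4$. Then $E(\xi y)=0$ for $\xi\ge1$, so
$$\int_0^\infty E(\xi y)\,\omega(\xi)\,\frac{\mathrm d\xi}\xi=\sum_hr_h\beta_h\,y^{-h}.$$
Therefore
$$u(y)=T(y)-\mu(\vartheta+\alpha)T(y)+\int_0^\infty(T+E)(\xi y)\,\omega(\xi)\,\frac{\mathrm d\xi}\xi\qquad(y\ge\tfrac14).\tag{16}$$

Let $y_i$ be the point with $\theta=(i-1)\pi/D$, whenever this angle is less than $\pi/2$. By (11), the function $(-1)^iy^{-c}T(y)$ attains at $y_i$ its maximum over $[\frac14,\infty)$, which is $2$. Its derivative at $y_i$ is therefore at most $0$, including at the endpoint $y_1$. In other words,
$$(-1)^iT(y_i)=2y_i^c,\qquad(-1)^i\vartheta T(y_i)\le2c\,y_i^c.$$
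Now (12), (15) and (16) give
$$(-1)^iu(y_i)\ge2y_i^c\bigl(1-\mu(c+\alpha)-S(c)-\mu K_0(c)\bigr)=2y_i^c\bigl(1-S(c)-\mu K(c)\bigr)>0.$$
If $d$ is even, this provides $y_1,\dots,y_n$. If $d$ is odd, it provides $y_1,\dots,y_{n-1}$. In that case $n=c$ and $\Phi(n)\ge1-\mu K(c)>0$, so any sufficiently large $y_n$ will do. ∎

## 5. Removing the negative powers

In this section, either $d\ge11$, or $m=2$ and $d\ge7$. By Lemma 4, Proposition 6 applies. The operator $\vartheta+j$ multiplies $y^k$ by $k+j$, so
$$p=(\vartheta+1)(\vartheta+2)\cdots(\vartheta+m-2)\,u$$
is a polynomial of degree at most $n$. By (14) and Lemma 2, Theorem 1 follows in these cases once we show that **$p$ has $n$ distinct positive zeros.**

If $m=2$, then $p=u$ and $u(0)>0$, so Proposition 6 gives the zeros. Assume now that $m\ge3$ and $d\ge11$.

Call a Laurent polynomial $v=\sum_{k\le n}v_ky^k$ *good* if $v_0>0$, if $v_k\le0$ for all $k<0$, and if there are points $0<z_1<\dots<z_n$ with
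$$v_0+\sum_{k\ge2}|v_k|z_1^k<-v_1z_1,\qquad(-1)^iv(z_i)>0\quad(2\le i\le n).\tag{17}$$
These conditions force $v(z_1)<0$. So a good polynomial has $n$ distinct positive zeros, and it suffices to show that $p$ is good.

We use the following consequence of the mean value theorem and the identity $(\vartheta+j)v=y^{1-j}(y^jv)'$.

> $(*)$ If $v$ has opposite signs at two points $0<z<z'$, then $(\vartheta+j)v$ has the sign of $v(z')$ at some point of $(z,z')$.

**Step 1: $v=(\vartheta+1)u$ is good.** The operator kills the coefficient $u_{-1}$, so the sign conditions on the coefficients follow from (13). Proposition 6 and $(*)$ give suitable points $z_i\in(y_{i-1},y_i)$ for $2\le i\le n$. It remains to find $z_1\le1/4$.

By (6), $F_1=\frac{d-2}dX\,\Phi(1)$. Using (13), $\binom Nd=\frac{m+1}dX$ and Lemma 5, we obtain
$$Du_0=\frac{m-1}{m+1}\cdot\frac{d(d+1)}{(d-1)(d-2)}\cdot\frac{D^2}X<\frac{d^2}{(d-2)^2}\cdot\frac{F_1^2}{6X^2}=\frac{\Phi(1)^2}6.$$
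By (9), $0\le\Phi(k)\le7/5$ for $1\le k\le n$, because $B-1\ge c\ge5$. Put $z_1=u_0/\Phi(1)$ and $\rho=Dz_1$. Then $z_1\le\rho<\Phi(1)/6<1/4$.

For $k\ge2$ we have $|v_k|=(k+1)t_k\Phi(k)\le\frac{21}5D^{k-1}$. Hence
$$\sum_{k\ge2}|v_k|z_1^k\le\frac{21}5\cdot\frac\rho{1-\rho}\,z_1\le\frac{28}5\,\rho z_1<\Phi(1)z_1.$$
Since $v_0=\Phi(1)z_1$ and $-v_1=2\Phi(1)$, this proves (17).

**Step 2: if $j\ge2$, and $v$ is good and has no term below $y^{-j}$, then $(\vartheta+j)v$ is good and has no term below $y^{1-j}$.** The conditions on the coefficients are clear. For $2\le i\le n$, $(*)$ gives new points in the intervals $(z_{i-1},z_i)$.

As the new first point take $\frac j{j+1}z_1$. In the first inequality of (17), the term of index $k$ is then multiplied by $(k+j)(1+1/j)^{-k}$. This factor equals $j$ for $k=0,1$. It is at most $j$ for $k\ge2$, by Bernoulli's inequality. So the inequality persists.

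Apply Step 1, and then Step 2 for $j=m-2,m-3,\dots,2$. This shows that $p$ is good, and proves Theorem 1 in the cases of this section. ∎

**Remark.** For uniform matroids, Lemmas 4 and 5 and Section 6 are unnecessary. Here $\mu=0$ and $S(c)<2/c\le1$, so Proposition 6 applies for every $d\ge5$. Moreover $u_k>0$ for $2-m\le k\le0$. Apply $\vartheta+j$ for $j=m-2,\dots,1$. Every Laurent polynomial obtained is positive near $0$, so by $(*)$ each takes alternating signs at $n+1$ points.

## 6. The remaining cases

It remains to treat $d\in\{5,6\}$, and $7\le d\le10$ with $m\ge3$.

### Ranks 5 and 6

Here $\deg P_M\le2$. It suffices to show that $F_1^2>4F_2$, or that $P_M$ takes a negative value. The coefficient $F_1$ is given by (10), and (1) and (2) give
$$\begin{aligned}d=5:&\quad F_2=\tbinom N2\tfrac{m(m+1)}6-5\lambda=2X-2\tbinom N3+\tbinom N2-5\lambda,\\ d=6:&\quad F_2=\tbinom N2\tfrac{m(m+1)(m+5)}{12}-16\lambda=5X-3\tbinom N4+\tbinom N2-16\lambda.\end{aligned}$$

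Let $m=2$. For $d=5$ we have $\lambda\le3$, so $F_1\ge16$ and $F_2\le21$. For $d=6$ we have $\lambda\le4$, so $F_1\ge28$ and $F_2\le98$. In both cases $F_1^2>4F_2$.

For $m\ge3$ we evaluate at the zero of $P_{2,d-2}$, as [Z] suggests:
$$\begin{aligned}d=5:&\quad25\,P_M(-\tfrac15)=\Bigl[25+5N+\tbinom N2-2\tbinom N3\Bigr]-3(X-5\lambda),\\ d=6:&\quad196\,P_M(-\tfrac1{14})=\Bigl[196+14N+\tbinom N2-3\tbinom N4\Bigr]-9(X-6\lambda).\end{aligned}$$
The brackets equal $-19$ and $-20$ at $m=3$, and they decrease with $m$. Since $X\ge d\lambda$ by (3), both values are negative.

### Ranks 7 to 10, with $m\ge3$

We show that $F_k^2>4F_{k-1}F_{k+1}$ for $1\le k\le n-1$. This makes $F_1,\dots,F_{n-1}$ positive, so Kurtz's criterion applies whether or not $F_n=0$.

For $k=1$, we have $g_2=\frac m{m+2}\cdot\frac{(d-3)(d-4)}2X$. So (9) and Lemma 5 give
$$4F_2\le2(d-1)(d-4)X\le\tfrac94D^2X<F_1^2,$$
where the middle inequality is equivalent to $(d-7)^2\ge0$.

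Now let $2\le k\le n-1$. Thus $k=2$, or $k=3$ and $d\in\{9,10\}$. Put $\sigma_k=\frac12(B-1)S(k)$ and write $F_k=G_kH_k$, where
$$G_k=\frac{g_k}{(k+1)(B-1)},\qquad H_k=(k+1)(B-1+2\sigma_k)-\mu A(A-1)B\ge0.$$
We use the same definitions at the indices $k\pm1$.

*The sequence $H$ is nearly concave.* Taking second differences gives
$$H_{k-1}-2H_k+H_{k+1}=-2+2\Sigma+2\mu(2m+3k-1-d),$$
where $\Sigma=k\sigma_{k-1}-(2k+2)\sigma_k+(k+2)\sigma_{k+1}$. Put $a=A-2+3k/(B-1)$. In our cases $a\le A$. Lemma 3(c) gives
$$\sigma_{k-1}\le\frac{m-1}{A-3},\qquad\sigma_k\ge\frac{m-1}a,\qquad\sigma_{k+1}\le\frac{m-1}{a+1}.$$
The resulting upper bound for $\Sigma$ increases with $a$, so
$$\Sigma\le(m-1)\Bigl(\frac k{A-3}-\frac{2k+2}A+\frac{k+2}{A+1}\Bigr).$$
For $k=2$ the right side equals $\frac{2m+22}{(m+2)(m+3)}\le1$. For $k=3$ it is at most $\frac{9(m-1)}{m(m+3)}\le1$. Since $3k\le d$, we conclude from (7) that
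$$H_{k-1}-2H_k+H_{k+1}\le4m\mu\le\frac8{d+1}.\tag{18}$$

*The term $H_k$ is not small.* We have $\sigma_k\ge\frac{m-1}{m+k}\ge\frac2{k+3}$. By (7),
$$\mu A(A-1)\le\frac{2(m+k)(m+k-1)}{m(\max(m,d)+1)}.$$
This bound increases on $3\le m\le d$ and decreases for $m\ge d$. Hence
$$H_k\ge(k+1)\Bigl(d-k-1+\frac4{k+3}\Bigr)-\frac{2(d+k)(d+k-1)(d-k)}{d(d+1)}.$$
For $k=2$ the right side is $d-\frac{33}5+\frac8d$. For $k=3$ it is $76/15$ if $d=9$ and $1124/165$ if $d=10$. In every case $H_k>d-6$. Together with (18), this gives
$$4H_{k-1}H_{k+1}\le(H_{k-1}+H_{k+1})^2<C_dH_k^2,\qquad C_d=\Bigl(2+\frac8{(d+1)(d-6)}\Bigr)^2.$$

*Conclusion.* It remains to check that $\tau_k:=G_k^2/(G_{k-1}G_{k+1})\ge C_d$. With $b=d-2k$,
$$\tau_k=\frac{k(k+2)}{k^2-1}\cdot\frac{b(b+1)}{(b-1)(b-2)}\cdot\frac{B^2-4}{B^2-1}\cdot\Bigl(1-\frac2{A(A-1)}\Bigr).$$
This is smallest at $m=3$, where its values are as follows.

| $d$ | $7$ | $8$ | $9$ | $10$ |
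|---|---|---|---|---|
| $\tau_2$ | $63/5$ | $256/35$ | $45/8$ | $24/5$ |
| $\tau_3$ | – | – | $48/5$ | $175/32$ |
| $C_d$ | $9$ | $484/81$ | $1156/225$ | $576/121$ |

In each column $\tau_k>C_d$. Hence $F_k^2>4F_{k-1}F_{k+1}$, and the proof of Theorem 1 is complete. ∎
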